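# Self-Similar Growth Rates in Davenport-Schinzel Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

A *generalized* Davenport-Schinzel sequence is one that avoids a fixed finite set $\mathcal P$ of forbidden subsequences. Its maximum length over an $n$-letter alphabet is always close to linear. The sharp bounds found so far form a short list that begins $n$, $n\alpha(n)$, $n2^{\alpha(n)}$, where $\alpha$ is the inverse-Ackermann function.

We show that the full list contains a copy of itself. Given $\mathcal P$, we construct a finite set $\mathcal Q$ whose extremal function is $\Theta(n\cdot E(\alpha(n)))$, where $E$ is the blocked extremal function of $\mathcal P$. In particular, $\Theta(n\,\alpha(n)\,\alpha(\alpha(n)))$ is a sharp bound, and arbitrarily deep iterates of $\alpha$ occur in sharp bounds. There is also an infinite strictly decreasing chain of growth rates between $n\alpha(n)$ and $n\alpha(n)^{1+\epsilon}$. The same results hold for finite sets of forbidden 0-1 matrices.

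# 1 Introduction

Davenport and Schinzel [2] asked how long a sequence over $n$ symbols can be if it has no immediate repetition and no long alternating subsequence. Hart and Sharir [5] showed that forbidding $ababa$ gives $\Theta(n\alpha(n))$. Agarwal, Sharir, and Shor [1] showed that forbidding $ababab$ gives $\Theta(n2^{\alpha(n)})$. Longer alternations were settled by Nivasch [9] and Pettie [13].

More generally one may forbid any finite set $\mathcal P$ of subsequences. Write $\mathrm{Ex}(\mathcal P,n)$ for the extremal function, and $\mathrm{Ex}(\mathcal P,n,m)$ for its version on sequences made of $m$ blocks of distinct symbols. Klazar [6] proved that $\mathrm{Ex}(\mathcal P,n)\le n2^{\alpha(n)^{O(1)}}$. Pettie [10] pointed out how little was known about the ways these functions *can* grow below that ceiling, and studied the step from linear to superlinear growth. Our subject is the whole range of possibilities.

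**Definition 1.1** *A set of sequences is* proper *if it is finite and nonempty and each member has a repeated symbol. The* spectrum *is the set of functions* $\mathrm{Ex}(\mathcal P,n,n)$*, for proper* $\mathcal P$*, taken up to constant factors.*

Apart from the linear one, the sharp bounds in the literature have the forms

$$n\alpha(n),\quad n2^{\alpha(n)},\quad n\alpha(n)2^{\alpha(n)},\quad n2^{(1+o(1))\alpha(n)^t/t!},\quad n\,\alpha(n)^{(1+o(1))\alpha(n)^t/t!}$$

for integers $t\ge1$, and there are also lower bounds $\Omega(n\alpha(n)^t)$; see [13, 14]. This suggests that the spectrum is a well-ordered ladder in which the rung after $n\alpha(n)$ is $n\alpha(n)^2$. We show that both suggestions are false.

**New Results.** Our main theorem turns every extremal function into a new one by substituting $\alpha(n)$ for its argument.

**Theorem 1.2** *Let $\mathcal P$ be proper and put $E(d)=\mathrm{Ex}(\mathcal P,d,d)$. There is a proper set $\mathcal Q$, computable from $\mathcal P$, such that both $\mathrm{Ex}(\mathcal Q,n)$ and $\mathrm{Ex}(\mathcal Q,n,n)$ are*

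$$\Theta\big(n\cdot E(\alpha(n))\big).$$

Klazar's bound gives $E(d)=d^{1+o(1)}$. The theorem therefore embeds the entire spectrum, preserving its order, between $n\alpha(n)$ and $n\alpha(n)^{1+o(1)}$. It can also be applied to its own output. Let $\alpha^{(i)}$ be the $i$-fold composition of $\alpha$.

**Corollary 1.3** *For each $i\ge1$ there are finite sets of forbidden subsequences whose extremal functions are $\Theta(f_i)$ and $\Theta(g_i)$, where*

$$f_i(n)=n\,\alpha^{(1)}(n)\,\alpha^{(2)}(n)\cdots\alpha^{(i)}(n),\qquad g_i(n)=f_i(n)\cdot2^{\alpha^{(i+1)}(n)}.$$

*These rates satisfy $f_1\ll f_2\ll\cdots\ll g_2\ll g_1$. In particular, the spectrum is not well-ordered.*

Theorem 5.8 gives the same conclusions for 0-1 matrices. Our sets $\mathcal Q$ have many members, and we do not obtain these rates from a single forbidden subsequence.

The idea is as follows. In the standard superlinear constructions, the occurrences of a symbol arise by repeated splitting, in about $\alpha(n)$ rounds. We let the splitting proceed along about $\alpha(n)$ separate branches. The order in which the branches split is then itself a sequence, with about $\alpha(n)$ letters and $\alpha(n)$ blocks. We show that this order can be read from subsequences of bounded length, so finitely many forbidden subsequences can force it to avoid $\mathcal P$.

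**Related Work.** Klazar [7] surveys generalized Davenport-Schinzel sequences, and Pettie [12, 14] treats their relation to matrices and their behavior on several families of patterns. The classification of forbidden 0-1 matrices by growth rate goes back to Füredi and Hajnal [3]. Geneson and Pettie [4] give a recent list of the near-linear sharp bounds known there, and none involves an iterate of $\alpha$. Iterates of $\alpha$ do appear in Pettie's upper bound for deque operations on splay trees [11], but that bound is not known to be tight.

We use several existing ideas. The shuffle in Section 3 is that of [1, 5, 8], in the form given in [14]. The use of auxiliary symbols to pin occurrences to nodes of a tree comes from [10]. In Section 5, counting symbols with many occurrences follows Nivasch [9], the tree attached to a symbol is a projection tree in the sense of [13], and the final division into local and global symbols is standard [1]. The new ingredients are the arbitrary splitting order and the proof that such an order can be recovered from *every* sufficiently long $\mathcal Q$-free sequence.

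## 2 Notation

The length of a sequence $\sigma$ is $|\sigma|$ and its number of distinct symbols is $\|\sigma\|$. A sequence is $\mathcal P$-*free* if none of its subsequences becomes a member of $\mathcal P$ after a bijective renaming of symbols. A *block* is a sequence of distinct symbols. A sequence is $r$-*regular* if equal symbols are at distance at least $r$. A *run* is a maximal stretch of one repeated symbol. We write $\mathrm{first}(a)$ for the position of the first occurrence of $a$.

**Definition 2.1** *Let $r=\max_{\sigma\in\mathcal P}\|\sigma\|$. Among $\mathcal P$-free sequences with at most $n$ symbols, $\mathrm{Ex}(\mathcal P,n)$ is the maximum length of an $r$-regular one, and $\mathrm{Ex}(\mathcal P,n,m)$ is the maximum length of a concatenation of at most $m$ blocks.*

For any proper set,

$$\mathrm{Ex}(\mathcal P,n,m)\le \mathrm{Ex}(\mathcal P,n)+rm. \tag{1}$$

To see this, scan the blocks in order and delete from each any symbol found among the last $r-1$ occurrences retained before that block.

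From now on we fix a proper $\mathcal P$ and put $E(d)=\mathrm{Ex}(\mathcal P,d,d)$. For positive integers $c$ and $d$,

$$d\le E(d)\le d^2,\qquad \mathrm{Ex}(\mathcal P,cd,d)\le cE(d),\qquad E(cd)\le c^2E(d). \tag{2}$$

The last two bounds follow by dividing the alphabet, or both the alphabet and the blocks, into $c$ groups.

Let $F_0(x)=x+1$ and $F_{j+1}(x)=F_j^{(x+1)}(x)$, where the superscript denotes iteration. Put $\alpha(n)=\min\{d\ge1:F_d(2)\ge n\}$. This agrees with the usual definitions up to an additive constant. For $x\ge1$, the value $F_j(x)$ increases in both arguments, and

$$F_j(F_j(x))\le F_{j+1}(x),\qquad F_2(x)=2^{x+1}(x+1)-1,\qquad F_j(2)\ge2^j.$$

In particular $\alpha(2^x)\le\alpha(x)+2$ and $2^{\alpha(x)}=O(x)$.

The proofs of Theorem 1.2 and Corollary 1.3 rely on one outside result.

**Theorem 2.2** (Agarwal, Sharir, and Shor [1]; see also [13]) *Both $\mathrm{Ex}(ababab,n)$ and $\mathrm{Ex}(ababab,n,n)$ are $\Theta(n2^{\alpha(n)})$.*

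By (1), $\mathrm{Ex}(ababab,n,m)=O(n2^{\alpha(n)}+m)$.

All trees are rooted and ordered. The $i$th ancestor of a node $u$ is $u^i$. The nodes *below* $u$ are its descendants, including $u$ itself.

## 3 Scheduled Shuffles

Fix a nonempty sequence $\omega=\omega_1\cdots\omega_L$, called the *schedule*. We call its symbols *letters*. The schedule determines binary trees $T_0,\ldots,T_L$. The tree $T_0$ is a single node, and $T_t$ is obtained by giving two children to a leaf $x_t$ of $T_{t-1}$. Each letter seen so far owns one *active* leaf.

- If $\omega_t$ is a first occurrence, then $x_t$ is the leftmost leaf, and its right child becomes the active leaf of $\omega_t$.
- Otherwise $x_t$ is the active leaf of $\omega_t$, and its left child becomes the active leaf of $\omega_t$.

The tree $T=T_L$ has $k=L+1$ leaves. Each internal node $x$ off the leftmost path was once the active leaf of a unique letter $\beta(x)$. These nodes have two properties.

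**(T1)** Two of them are comparable in $T$ exactly when they have the same letter.

**(T2)** They have distinct parents, and if $x_s$ is the parent of $x$ then $\omega_s=\beta(x)$.

Let $D$ assign a positive integer to each leaf of $T_t$. We construct a sequence $U_t(D)$ made of nonempty blocks, each having a leaf of $T_t$ as its *type*. Every symbol occurs exactly once in a block of each type, and meets the types in left-to-right order. The length of a type-$y$ block is divisible by $D(y)$.

The sequence $U_0(D)$ is a single block of length $D(\text{root})$. For $t\ge1$, let $x=x_t$ have children $x',x''$ and put $j=D(x')D(x'')$. Let $D_w$ be the assignment on $T_{t-1}$ that gives $x$ the value $w$ and otherwise agrees with $D$. Begin with $V_0$, a single empty block of type $x$.

*Shuffle.* For $i=1,\ldots,j$, let $w_i$ be the number of type-$x$ blocks in $V_{i-1}$. Take a copy of $U_{t-1}(D_{w_i})$ and cut its type-$x$ blocks into pieces of length $w_i$. Replace each piece $b_1\cdots b_{w_i}$ by a copy of $V_{i-1}$ on fresh symbols, appending $b_s$ to the $s$th type-$x$ block of that copy. The result is $V_i$. Its type-$x$ blocks have length $i$.

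*Split.* Replace every type-$x$ block of $V_j$ by two adjacent blocks: the block itself, with type $x'$, and its reversal, with type $x''$. The result is $U_t(D)$.

Let $N_t(D)=\|U_t(D)\|$, and let $w_{j+1}$ be the number of type-$x$ blocks in $V_j$. Counting type-$x$ blocks gives

$$w_1=1,\qquad w_{i+1}=N_{t-1}(D_{w_i}),\qquad N_t(D)=j\,w_{j+1}. \tag{3}$$

Lemma 3.1 shows that the Ackermann level of the construction depends on the number of letters and blocks in $\omega$, rather than on its length.

**Lemma 3.1** *Suppose $\omega$ has at most $e$ letters and at most $e$ blocks, and $D$ is identically $k$. Then $N_L(D)\le F_{4e+2}(k)$.*

**Proof:** Cut $\omega$ at every block boundary and before every first occurrence. This gives at most $2e$ pieces, called *rounds*. The nodes split in a round are distinct leaves of the tree present when the round begins.

We show by induction that if round $\rho$ ends at step $t$, then $N_t(D)\le F_{2\rho+2}(P)$ whenever $P\ge k$ and $D\le P$. This is clear for $\rho=0$. Put $G=F_{2\rho+2}$ and consider the next round. Call the leaves it creates *new*. We claim that after $i$ steps of this round,

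$$N_{t+i}(D)\le G^{(\gamma_i)}(M),\qquad \gamma_i=(P^2+1)^i,$$

provided that $M\ge P^2$, that $D\le P$ on new leaves, and that $D\le M$ on the other leaves.

For $i=0$ this is the outer induction hypothesis. At step $i\ge1$ the node being split is not new, and $j\le P^2$. By (3) and the claim for $i-1$,

$$w_{s+1}\le G^{(\gamma_{i-1})}(\max\{M,w_s\}).$$

Hence $w_{j+1}\le y:=G^{(P^2\gamma_{i-1})}(M)$. Since $j\le y$, we get $jw_{j+1}\le y^2\le G(y)$, which proves the claim.

A round has fewer than $P$ steps. Take $M=P^2$ and $Y=(P^2+1)^P$, and note that $Y\le F_2(F_2(P))\le F_3(P)$. At the end of the round the alphabet size is at most

$$G^{(Y)}(Y)\le F_{2\rho+3}(Y)\le F_{2\rho+4}(P).\qquad\square$$

Now fix $U=U_L(D)$. Unwinding the recursion, $U$ is assembled from copies of sequences $U_t(\cdot)$, which we call $t$-*units*. For each $t$ their alphabets partition that of $U$, and the partitions become coarser as $t$ grows. For $a\ne b$, let $\tau(a,b)$ be the least $t$ for which $a$ and $b$ belong to the same $t$-unit. We identify the $k$ occurrences of each symbol with the leaves of $T$.

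Lemma 3.2 says that later steps do not disturb a unit, and that a shared block reveals when two symbols met.

**Lemma 3.2** *(i) The restriction of $U$ to the alphabet of a $t$-unit is obtained from that unit by repeating each type-$y$ occurrence in place, once for each leaf of $T$ below $y$.*

*(ii) If distinct symbols $a,b$ share a type-$y$ block of a $t$-unit, with $t\ge1$, then $x_{\tau(a,b)}$ is the parent of $y$.*

**Proof:** In step $t$, the type-$x_t$ occurrences of a given $(t-1)$-unit are sent, in order, to different blocks of $V_j$. On that unit the split therefore just doubles each such occurrence in place. Induction gives (i).

The same observation shows that a type-$x_t$ block of $V_j$ draws its symbols from different $(t-1)$-units. This proves (ii) when $y$ is a child of $x_t$. Every other block is a block of a $(t-1)$-unit, and induction applies. □

The $(t-1)$-units inside a $t$-unit form a rooted tree. The unit that is cut into pieces to build a copy of $V_i$ is an ancestor of every unit in the copies of $V_{i-1}$ that replace those pieces. Write $b\lhd a$ if $\tau(a,b)=t\ge1$ and the $(t-1)$-unit of $b$ is a strict descendant of that of $a$. Lemma 3.3 describes how any two symbols interleave.

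**Lemma 3.3** *If neither $a\lhd b$ nor $b\lhd a$, then all occurrences of one symbol precede all occurrences of the other. Suppose $b\lhd a$ and $t=\tau(a,b)$, and restrict $U$ to their $t$-unit. There are an interval $R$ of this restriction and a type-$x_t$ block $B$ of the $(t-1)$-unit of $a$ such that:*

*(i) $R$ contains every occurrence of every symbol in the $(t-1)$-unit of $b$;*

*(ii) the occurrences in $R$ that come from the $(t-1)$-unit of $a$ are exactly the occurrences below $x_t$ of the symbols of $B$;*

*(iii) no occurrence of $b$ lies between two occurrences of $a$ below $x_t$.*

**Proof:** If $\tau(a,b)=0$, use Lemma 3.2(i). Otherwise that lemma lets us work in the $t$-unit itself. Incomparable $(t-1)$-units occupy disjoint intervals, which proves the first assertion.

If $b\lhd a$, let $B$ be the block whose replacement contains the unit of $b$. Let $R$ be the interval that this replacement occupies after the split. Then (i) and (ii) hold by construction. The split puts between the two new copies of $a$ only symbols that were appended to its block after $a$. None of these is $b$, which proves (iii). □

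## 4 Encoding Forbidden Schedules

We now describe the schedule using only the order of occurrences.

**Definition 4.1** *In an $ababab$-free sequence, $a$* encloses *$z$ if $azaza$ is a subsequence. The restriction to $\{a,z\}$ then has exactly five runs. The* core *$K(a,z)$ is the set of occurrences of $a$ in the middle run.*

*A* tick *of $a$ is a pair $(q,z)$ such that $q$ encloses $a$, $a$ encloses $z$, and some occurrence of $z$ lies between two occurrences in $K(q,a)$. The core of the tick is $K(a,z)$.*

For example, $(q,z)$ is a tick of $a$ in $qazaqzqaq$. In the construction, $z$ will identify a node of $T$, and $q$ will record when that node was created.

**Definition 4.2** *A sequence is* admissible *if it satisfies (A1) and, for every symbol $a$, conditions (A2)–(A4).*

**(A1)** *It is $ababab$-free.*

**(A2)** *If $a$ encloses $z_0,z_1,z_2$, and both $K(a,z_1)$ and $K(a,z_2)$ meet $K(a,z_0)$, then they meet each other.*

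**(A3)** *If $a$ encloses $z_1,z_2,z_3$ and $K(a,z_1)\supsetneq K(a,z_2)\supsetneq K(a,z_3)$, then no occurrence of $z_1$ lies between two occurrences of $z_3$.*

**(A4)** *There do not exist $\sigma\in\mathcal P$ and ticks $(q_i,z_i)$ of $a$, for $1\le i\le|\sigma|$, such that their cores are distinct, $\mathrm{first}(q_1)\ge\mathrm{first}(q_2)\ge\cdots$, and $K(a,z_i)$ meets $K(a,z_j)$ exactly when $\sigma_i=\sigma_j$.*

**Definition 4.3** *$\mathcal Q$ is the set of inadmissible sequences of length at most $15\max_{\sigma\in\mathcal P}|\sigma|$, up to renaming.*

The set $\mathcal Q$ is proper and computable from $\mathcal P$. The length bound is at least 30, so $\mathcal Q$ contains $ababab$ followed by up to 24 new symbols. Its regularity parameter is therefore at least 8.

**Lemma 4.4** *Every $\mathcal Q$-free sequence is admissible.*

**Proof:** A violation of (A1) has length 6. Suppose (A1) holds but another condition fails. Retain the following occurrences.

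- For each enclosure involved, keep the first occurrence of each of its five runs.
- For each core $K(a,z_i)$ involved, keep its first and last occurrences.
- Keep the three occurrences that witness each tick, or the three that violate (A3).

The enclosures and ticks survive, as does each $\mathrm{first}(q_i)$. Cores are intervals in the list of occurrences of $a$, and we kept their endpoints. Thus equality, inclusion, and intersection among them are unchanged, and the violation survives. We kept at most 24 occurrences for (A2) or (A3), and at most $15|\sigma|$ for (A4). □

Lemma 4.5 verifies that the construction obeys these rules.

**Lemma 4.5** *If $\omega$ is $\mathcal P$-free, then every subsequence $S$ of $U$ is admissible.*

**Proof:** If $b\lhd a$, Lemma 3.3 shows that $b$ has at most two runs in the restriction to $\{a,b\}$. Unrelated symbols have one run each. This proves (A1).

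Suppose $a$ encloses $z$ in $S$. Since $a$ has three runs, $z\lhd a$. Put $x(a,z)=x_{\tau(a,z)}$. The middle run of $a$ lies in the interval $R$ of Lemma 3.3, so $a\in B$. By parts (ii) and (iii) of that lemma, $K(a,z)$ consists of all occurrences of $a$ in $S$ that are below $x(a,z)$. The first run of $a$ precedes $R$, so $x(a,z)$ is off the leftmost path. By (T1), two cores of $a$ meet exactly when their nodes have the same letter. This proves (A2).

For (A3), put $t=\tau(a,z_3)$. The node $x(a,z_1)$ is an ancestor of $x_t$ at distance at least two. Hence $\tau(a,z_1)<t$, and $z_1$ belongs to the $(t-1)$-unit of $a$. Apply Lemma 3.3 to $z_3\lhd a$. If $z_1$ occurs between two occurrences of $z_3$, then it occurs in $R$, so $z_1\in B$. But then Lemma 3.2(ii) makes $x(a,z_1)$ the parent of $x_t$, a contradiction.

For (A4) we need two claims.

*Claim 1. If $(q,z)$ is a tick of $a$, then $x(q,a)$ is the parent of $x(a,z)$.*

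Put $s=\tau(q,a)$ and $t=\tau(a,z)$. Suppose $s\ge t$. Then $z$ lies in the $(s-1)$-unit of $a$ or in a descendant of that unit. Thus $z\lhd q$ and $\tau(q,z)=s$. By Lemma 3.3(iii), $z$ cannot separate two occurrences in $K(q,a)$, contrary to the definition of a tick.

So $s<t$, and $q$ belongs to the $(t-1)$-unit of $a$. Take $R$ and $B$ for the pair $z\lhd a$. If $q\notin B$, the two occurrences of $K(q,a)$ separated by $z$ lie on opposite sides of $R$. But $R$ contains occurrences of $a$, which contradicts Lemma 3.3(iii) for $a\lhd q$. Hence $q\in B$, and Lemma 3.2(ii) proves the claim.

*Claim 2. If $q$ and $q'$ enclose $a$, and $\mathrm{first}(q)\ge\mathrm{first}(q')$ in $S$, then $\tau(q,a)\le\tau(q',a)$.*

Otherwise put $s=\tau(q,a)$. Then $q'$ belongs to the $(s-1)$-unit of $a$, so all its occurrences lie in the interval $R$ for the pair $a\lhd q$. The first run of $q$ precedes $R$, a contradiction.

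Now suppose (A4) fails, and put $s_i=\tau(q_i,a)$. Distinct cores give distinct nodes $x(a,z_i)$. By Claim 1 and (T2), the $s_i$ are distinct and $\omega_{s_i}=\beta(x(a,z_i))$. By Claim 2 they increase. Finally, $\omega_{s_i}=\omega_{s_j}$ exactly when the corresponding cores meet. Thus $\omega$ contains a copy of $\sigma$, a contradiction. □

**Theorem 4.6** $\mathrm{Ex}(\mathcal Q,n,n)=\Omega(n\cdot E(\alpha(n)))$.

**Proof:** Let $n$ be large and put $e=\lfloor\alpha(n)/4\rfloor-1$. Choose a $\mathcal P$-free schedule of length $E(e)$ with at most $e$ letters and $e$ blocks. Build $U$ with $D$ identically $k=E(e)+1$. Since $k\le e^2+1\le F_{4e+2}(2)$, Lemma 3.1 gives

$$N:=\|U\|\le F_{4e+3}(2)<n.$$

The sequence $U$ has length $kN$. Each block has length at least $k$, so there are at most $N$ blocks.

Concatenate $\lfloor n/N\rfloor$ copies of $U$ on disjoint alphabets. Any violation of (A1)–(A4) in a subsequence would lie within one copy. By Lemma 4.5 the concatenation is therefore $\mathcal Q$-free. It has at most $n$ symbols, at most $n$ blocks, and length at least $kn/2$. By (2), $k=\Omega(E(\alpha(n)))$. □

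## 5 General Upper Bounds

In this section we recover a $\mathcal P$-free schedule from an arbitrary $\mathcal Q$-free sequence. Lemma 5.1 is the only place where (A3) is used.

**Lemma 5.1** *Let $I$ be an interval of an admissible sequence, divided into $p$ subintervals called cells. Let $c(a)$ be the number of cells containing $a$. Then*

$$\sum_a\max\{0,c(a)-6\}\le2p,$$

*where the sum is over the symbols that occur outside $I$.*

**Proof:** Conditions (A1) and (A3) are invariant under reversal. It therefore suffices to bound by $p$ the sum over symbols that occur after $I$. Among such symbols in a given cell, let the *winner* be the one whose last occurrence in $I$ is latest. We show that none of these symbols occurs in seven cells that it does not win.

Suppose $a$ does, and number these cells $1,\ldots,7$ from left to right. Let $z_i$ win cell $2i$, for $i=1,2,3$. The last occurrence of $z_i$ in $I$ follows that of $a$, and $a$ occurs again after $I$. Hence $a$ encloses $z_i$. By (A1), the core consists of all occurrences of $a$ in $I$ that follow a chosen occurrence of $z_i$ in cell $2i$. These three cores strictly decrease, since $a$ occurs in cells 3 and 5.

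The last occurrence of $z_1$ in $I$ follows cell 6 and precedes an occurrence of $z_3$ after $I$. This violates (A3). □

For Lemmas 5.2–5.5, let $S$ be a $\mathcal Q$-free sequence in which every symbol occurs exactly $k$ times. Let $S$ consist of $m$ possibly empty blocks, where $m$ is a power of two. Fix $d\ge2$ with $2+\log_2m\le F_d(2)$.

Repeatedly halving the list of blocks gives fewer than $2m$ *dyadic intervals*, any two of which are nested or disjoint. A dyadic interval $I$ of $2^i$ blocks has *height* $h(I)=i+2$.

Each symbol $a$ has a binary tree with $k$ leaves. The leaves are the blocks containing $a$, and the internal nodes are the dyadic intervals both of whose halves contain $a$, ordered by inclusion. Write $a[u]$ for the interval at node $u$, and $\mathrm{hull}(a)$ for the interval at the root. The occurrences of $a$ in $a[u]$ are exactly the leaves below $u$. Define the *level* of $u$ by

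$$\ell(u)=\min\{j:\ h(\mathrm{hull}(a))\le F_j(h(a[u]))\}.$$

Levels lie in $\{0,\ldots,d\}$ and do not increase toward the root. Call $a$ *steep* if $\ell(u^6)<\ell(u)$ whenever $u^6$ exists. The tree of a steep symbol has depth at most $6d+5$.

**Lemma 5.2** *At most $16dm$ symbols are not steep.*

**Proof:** Suppose $\ell(u)=\ell(u^6)=j$ in the tree of $a$, and put $h=h(a[u])$. Level 0 would put the hull at height at most $h+1$, so $j\ge1$.

Put $\theta_i=F_{j-1}^{(i)}(h)$. Since $\theta_{h+1}=F_j(h)\ge h(\mathrm{hull}(a))$, there is an $i\in\{1,\ldots,h+1\}$ with $\theta_{i-1}<h(a[u^6])\le\theta_i$. As $\ell(u^6)=j$,

$$\theta_i<F_{j-1}(h(a[u^6]))<h(\mathrm{hull}(a)).$$

Let $I$ be the dyadic interval of height $\theta_i$ containing $a[u^6]$. Then $a$ occurs outside $I$. It also occurs in at least seven dyadic subintervals of $I$ of height $h$: one is $a[u]$, and each of the six subtrees hanging off the path to $u^6$ supplies another.

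For fixed $(j,h,i)$, apply Lemma 5.1 to every dyadic interval of height $\theta_i$, with the subintervals of height $h$ as cells. At most $2m\,2^{2-h}$ symbols have these parameters. The total is at most

$$dm\sum_{h\ge2}(h+1)2^{3-h}=16dm.\qquad\square$$

For a steep symbol, whenever $u^{12}$ exists,

$$h(a[u^{12}])>F_{\ell(u^{12})}(h(a[u])). \tag{4}$$

Indeed, put $j=\ell(u^{12})$. If (4) failed, then $h(\mathrm{hull}(a))\le F_j(F_j(h(a[u])))$, giving $\ell(u)\le j+1$. Steepness gives $\ell(u)\ge j+2$.

The *profile* of a symbol is the shape of its tree together with the levels of its nodes. There are at most $4^k(d+1)^{2k}$ profiles. Let $\mathcal A$ be the set of steep symbols with one fixed profile, and identify their trees. Lemma 5.3 says that two such symbols can meet at a deep node only if one lies well inside the other.

**Lemma 5.3** *Let $a,q\in\mathcal A$ be distinct. Suppose $w^{48}$ exists and $a[w]$ meets $q[w]$. Then $\mathrm{hull}(a)\subsetneq q[w^{48}]$ or $\mathrm{hull}(q)\subsetneq a[w^{48}]$.*

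**Proof:** Put $p_i=w^{12i}$ for $0\le i\le4$. All intervals under consideration contain a common block, so they are ordered by height.

Suppose $h(a[p_{i+1}])\le h(q[p_i])$ for some $i$. With $j=\ell(p_{i+1})$, inequality (4) gives

$$h(\mathrm{hull}(a))\le F_j(h(a[p_{i+1}]))\le F_j(h(q[p_i]))<h(q[p_{i+1}]),$$

and we are done. The same applies with $a$ and $q$ exchanged.

Otherwise, let $I_i$ be the larger of $a[p_i]$ and $q[p_i]$. For $i\ge1$, the interval $I_{i-1}$ is properly contained in both $a[p_i]$ and $q[p_i]$, so it lies in one half of each. Consider the child of $p_i$ that is not an ancestor of $w$. It supplies occurrences of both $a$ and $q$ in $I_i\setminus I_{i-1}$. They lie on the same side of $I_{i-1}$, because the two trees have the same shape.

Together with $I_0$, this gives five disjoint intervals that each contain both symbols. They yield an alternation of length six, contrary to (A1). □

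A node is *middle* if it lies on neither the leftmost nor the rightmost path. Let $\delta(u)$ be the number of middle strict ancestors of $u$. If $\delta(u)\ge i\ge1$, then $u,u^1,\ldots,u^i$ are all middle.

A symbol *surrounds* an interval if it occurs both before and after it. When $u$ is middle, $a$ surrounds $a[u]$. Consequently:

**(∗)** Let $u$ be middle and $v$ be below $u$. If $z$ surrounds $a[v]$ and $\mathrm{hull}(z)\subsetneq a[u]$, then $a$ encloses $z$. The core contains every leaf below $v$, and only leaves below $u$.

The next two lemmas show that almost every symbol has cores and ticks throughout its tree.

**Lemma 5.4** *Let $\delta(v)\ge48$. For all but at most $2m$ symbols $a\in\mathcal A$, some $z\in\mathcal A$ surrounds $a[v]$ and has $\mathrm{hull}(z)\subsetneq a[v^{48}]$.*

**Proof:** Group the symbols by the interval $a[v]$. In each group choose a symbol $z$ whose hull has minimum height. It surrounds the common interval. By Lemma 5.3, $\mathrm{hull}(z)\subsetneq a[v^{48}]$ for every other member $a$. There are fewer than $2m$ groups. □

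Fix $a$, and let $q$ begin before $\mathrm{hull}(a)$. Define the *date* of $q$ relative to $a$ as the least $j$ such that some dyadic interval of height at most $F_j(h(\mathrm{hull}(a)))$ contains both $\mathrm{first}(q)$ and $\mathrm{hull}(a)$. Moving $\mathrm{first}(q)$ to the left cannot decrease the date.

**Lemma 5.5** *Let $\delta(v)\ge108$. All but at most $6m$ symbols $a\in\mathcal A$ have a tick $(q,z)$ such that:*

*(i) its core contains every leaf below $v$, and only leaves below $v^{48}$;*

*(ii) $q$ begins before $\mathrm{hull}(a)$, and its date is greater than $\ell(v^{108})$ and at most $\ell(v^{48})$.*

**Proof:** Put $w=v^{48}$. Call $z\in\mathcal A$ a *candidate* for $a$ if it surrounds $a[v]$ and $\mathrm{hull}(z)\subsetneq a[w]$. By Lemma 5.4, all but at most $2m$ symbols have a candidate. For each of these choose a candidate $z_a$ whose hull $J_a$ has maximum height. The interval $a[v]$ lies in one half of $J_a$. Group the symbols by this half, which also determines $J_a$.

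Consider one group, with common interval $J$. For each member $a$ we have $J\subsetneq a[w]$, so Lemma 5.3 applies to every pair of members. Discard the members with the lowest and the highest hull. This discards at most $4m$ symbols over all groups. For any remaining $a$ there are members $b,q$ with

$$\mathrm{hull}(b)\subsetneq a[w^{48}],\qquad \mathrm{hull}(a)\subsetneq q[w^{48}].$$

The symbol $b$ surrounds $b[w]$, which contains $J$ and hence $q[v]$. Its hull is higher than $J$, so maximality shows that $b$ is not a candidate for $q$. Since $\mathrm{hull}(b)$ and $q[w]$ both contain $J$, it follows that

$$q[w]\subseteq\mathrm{hull}(b)\subsetneq a[w^{48}]. \tag{5}$$

The node $w^{48}$ is middle. Thus $a$ surrounds $q[w]$, and $q$ surrounds $\mathrm{hull}(a)$. So $q$ encloses $a$, and all occurrences of $q$ in $q[w]$ belong to $K(q,a)$.

Both $z_a$ and $z_q$ occur in both halves of $J$. If $a[v]$ and $q[v]$ lie in the left half, let $z$ be whichever of the two begins first. If they lie in the right half, let $z$ be whichever ends last. In either case $z$ surrounds both $a[v]$ and $q[v]$. By (∗), $a$ encloses $z$ and (i) holds.

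The symbol $q$ occurs in $q[v]$ and also in the half of $q[w]$ that does not contain $J$. An occurrence of $z$ separates these two occurrences. Hence $(q,z)$ is a tick of $a$.

For (ii), put $H=h(\mathrm{hull}(a))$. By (5), $h(q[w])\le H$, so $h(\mathrm{hull}(q))\le F_{\ell(w)}(H)$. The date is therefore at most $\ell(w)$. On the other hand, $h(q[w^{48}])>H$, so (4) gives

$$h(q[w^{60}])>F_{\ell(w^{60})}(H).$$

The interval $q[w^{60}]$ contains $\mathrm{hull}(a)$. It does not contain $\mathrm{first}(q)$, because $w^{60}$ is middle. The date therefore exceeds $\ell(w^{60})=\ell(v^{108})$. □

We can now extract a schedule from a single symbol.

**Lemma 5.6** *There is a constant $c$ such that, whenever $d\ge2$ and $m\le F_d(2)$,*

$$\mathrm{Ex}(\mathcal Q,n,m)\le cE(d)\,n+2^{cd^3}m.$$

**Proof:** Pad with empty blocks so that $m$ is a power of two. This at most doubles $m$, and $2+\log_2m\le F_d(2)$ holds afterward. Let $k=c_0E(d)+1$, where $c_0$ is an absolute integer constant determined below. Retain the first $k$ occurrences of each symbol that has at least $k$, and delete everything else. Lemmas 5.2–5.5 apply to the resulting sequence.

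Call a symbol *typical* if it is steep and is not an exception to Lemma 5.4 or Lemma 5.5 at any node. Since $k=O(d^2)$, the number of retained symbols that are not typical is at most

$$16dm+4^k(d+1)^{2k}\cdot2k\cdot8m=2^{O(d^3)}m. \tag{6}$$

We show that no symbol is typical. Suppose $a$ is.

Call a node $b$ a *branch root* if $\delta(b)=60$. The two extreme paths of the tree have $O(d)$ nodes. So there are $O(d)$ branch roots, and $O(d)$ leaves that are not below a branch root. By Lemma 5.4 and (∗), each branch root $b$ has all its leaves in a single core of $a$. By (A2), any two cores contained in the leaves below $b$ must meet.

Choose a longest downward path $b=b_0,b_1,\ldots,b_\lambda$. Every subtree hanging off this path has depth less than 48. Otherwise the sibling subtree on the path would also have depth at least 48. Lemma 5.4 and (∗) would then give a core inside each of the two subtrees, and these cores would be disjoint. Hence $b$ has $O(\lambda+1)$ leaves.

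Mark the nodes $b_i$ with $i\equiv48\pmod{60}$, and do the same below every branch root. If $g$ nodes are marked in all, then

$$k=O(d+g), \tag{7}$$

with an absolute constant.

For each marked node take the tick supplied by Lemma 5.5, and label it with its branch root. Its core lies below that root. Thus two of these cores meet exactly when their labels agree.

Let $v'$ be a marked strict ancestor of a marked node $v$, so that $v'$ is $v^{60}$ or higher. By Lemma 5.5(i), the core for $v'$ strictly contains that for $v$. By Lemma 5.5(ii), the date for $v'$ is at most $\ell(v^{108})$, while the date for $v$ is greater than $\ell(v^{108})$. So all the cores are distinct, and ticks with the same label have distinct dates.

List the ticks $(q,z)$ in decreasing order of $\mathrm{first}(q)$, breaking ties arbitrarily, and read their labels. By (A4) the resulting sequence is $\mathcal P$-free. The dates are nondecreasing along the list and lie in $\{1,\ldots,d\}$, so they divide it into at most $d$ blocks. It has $O(d)$ letters. By (2), $g=O(E(d))$.

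Now (7) gives $k\le c_0E(d)$ for an absolute constant $c_0$, which contradicts the choice of $k$. Thus (6) bounds the number of symbols with at least $k$ occurrences.

Return to the original sequence. Symbols with fewer than $k$ occurrences contribute at most $c_0E(d)n$ to its length. The others form an $ababab$-free sequence over $n'\le2^{O(d^3)}m$ symbols, and $\alpha(n')\le d+O(1)$. By Theorem 2.2 they contribute at most $2^{O(d^3)}m$. □

It remains to remove the large coefficient of $m$.

**Theorem 5.7** $\mathrm{Ex}(\mathcal Q,n)=O(n\cdot E(\alpha(n)))$.

**Proof:** Let $S$ be an 8-regular $\mathcal Q$-free sequence with at most $n$ symbols, where $n$ is large. Put $d=\alpha(n)+2$. Theorem 2.2 gives $|S|\le n^2\le F_d(2)$.

Let $\Lambda=\lceil2^{cd^3}\rceil$, with $c$ as in Lemma 5.6. Cut $S$ into $p=\lceil|S|/8\rceil$ cells of at most eight occurrences. Each cell is a block. Group the cells into *segments* of $6\Lambda$ cells, the last possibly shorter. A symbol is *local* if it occurs in just one segment, and *global* otherwise.

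A segment has at most $48\Lambda$ symbols, and $2^{\alpha(48\Lambda)}=O(2^{\alpha(d)})=O(d)$. Apply Theorem 2.2 to the local symbols of each segment, after deleting at most one occurrence per cell to remove immediate repetitions. Local symbols contribute at most $p+O(dn)$ in all.

Let $S'$ retain one occurrence of each global symbol in each segment where it appears. By Lemma 5.1, global symbols contribute at most $2p+6|S'|$. The sequence $S'$ is $\mathcal Q$-free and has at most $p/(6\Lambda)+1$ blocks. Lemma 5.6 gives

$$6|S'|\le6cE(d)n+p+6\Lambda.$$

Since $\Lambda=O(n)$ and $d\le E(d)$, we obtain

$$|S|\le4p+O(E(d)n)\le|S|/2+O(E(d)n).$$

Finally, $E(d)=O(E(\alpha(n)))$ by (2). □

**Proof of Theorem 1.2:** Combine Theorems 4.6 and 5.7 with (1), applied to $\mathcal Q$. The additive $O(n)$ term in (1) is negligible because $E(\alpha(n))\ge\alpha(n)$. □

**Proof of Corollary 1.3:** Theorem 1.2 turns a blocked extremal function $\Theta(n\phi(n))$ into $\Theta(n\,\alpha(n)\,\phi(\alpha(n)))$. Apply it $i$ times. Starting from $\{aa\}$, whose blocked extremal function is $n$, gives $f_i$. Starting from $\{ababab\}$ gives $g_i$, by Theorem 2.2.

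Put $y=\alpha^{(i+1)}(n)$. The ratios $f_i/f_{i+1}=1/y$, $f_i/g_i=2^{-y}$, and $g_{i+1}/g_i=y2^{\alpha(y)-y}$ all tend to zero. □

A 0-1 matrix *contains* a pattern if the pattern can be obtained by deleting rows and columns and changing 1s to 0s. Let $\mathrm{ex}(\mathcal M,n)$ be the maximum number of 1s in an $n\times n$ matrix containing no member of $\mathcal M$.

**Theorem 5.8** *For every proper $\mathcal P$ there is a finite set $\mathcal M$ of 0-1 matrices with $\mathrm{ex}(\mathcal M,n)=\Theta(n\cdot E(\alpha(n)))$.*

**Proof:** The *reading* of a matrix lists the row indices of its 1s, column by column and from top to bottom. Let $\mathcal M$ consist of the matrices with no zero row or column whose readings belong to $\mathcal Q$, up to renaming. This set is finite, and a matrix avoids it exactly when its reading is $\mathcal Q$-free. The upper bound follows from Theorem 1.2.

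For the lower bound, take the sequence $U$ from Theorem 4.6 and retain only the blocks whose types are right children in $T$. A letter that occurs $s$ times in $\omega$ contributes $\max\{1,s-1\}$ such leaves. So each symbol retains at least $|\omega|/2$ occurrences. A retained block is the reversal of a shuffled block, so if $a$ precedes $b$ in it then $b\lhd a$.

Order the alphabet recursively: within each $t$-unit, list the $(t-1)$-units with ancestors before descendants. Every retained block is then increasing. The retained sequence is therefore the reading of a matrix with $N$ rows and at most $N$ columns. Place $\lfloor n/N\rfloor$ copies along the diagonal and pad with zeros. □

# 6 Discussion

Theorem 1.2 shows that finding the order of magnitude of extremal functions between $n\alpha(n)$ and $n\alpha(n)^{1+\epsilon}$ includes the whole blocked problem as a special case. Corollary 1.3 shows that no well-ordered list can describe the answers.

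The main question we leave open is whether a *single* forbidden subsequence can have one of the new growth rates. Our proof uses different members of $\mathcal Q$ for different jobs. Conditions (A1) and (A3) force the trees of most symbols to be steep, (A2) limits their branching, and (A4) constrains the schedule. We do not know how to make one sequence do all of this.

A coarser classification may still exist. All the new rates are $n\alpha(n)^{1+o(1)}$. Our results are thus consistent with the possibility that every extremal function has the form $n\alpha(n)^{t+o(1)}$ or $n2^{\alpha(n)^{t+o(1)}}$ for an integer $t$. It would also be interesting to know whether any finite set has a growth rate strictly between $n\alpha(n)$ and $n\,\alpha(n)\,\alpha(\alpha(n))$.
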